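\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Aug}{\operatorname{Aug}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\tp}{\tilde\phi}

\title[The Aganagic--Vafa conjecture for two-bridge knots]
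{The colored HOMFLY-PT polynomials and the augmentation polynomials of twist knots and two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aganagic and Vafa conjectured that the recurrence of the colored HOMFLY-PT polynomials of a knot specializes to its augmentation polynomial. We prove this for all twist knots and for all two-bridge knots of prime power determinant. Up to multiplicities of factors, we prove it for every two-bridge knot $K(p,r)$ such that $r-1$ or $r+1$ is prime to $p$. One of the two inclusions is proved for all two-bridge knots.
\end{abstract}

\maketitle

\section{Introduction}

Kawagoe \cite{Kawagoe} proved explicit formulas for the colored HOMFLY-PT polynomials of twist knots, and such formulas are now known for rectangular colors \cite{FZ}. A main reason to want them is a conjecture of Aganagic and Vafa \cite{AV,AENV}. The polynomials colored by one row satisfy a recurrence \cite{GLL}, and the conjecture says that its limit at $q=1$ is the augmentation polynomial of knot contact homology \cite{Ng}.

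From an explicit formula one can compute the recurrence, one knot at a time \cite{NRZS}. The conjecture has been checked in this way for small knots; see \cite{GKS}. Webster and Zaimi \cite{WZ} identified degree zero abelianized knot contact homology with the classical limit of a skein module of Gaiotto, Kannagi and Sanjurjo, and reduced the conjecture to two conjectures on that module. Hock and Shadrin \cite{HS} identified the augmentation curves of torus knots with their spectral curves. We know of no earlier proof for an infinite family of hyperbolic knots.

In this article, we treat the two-bridge knot $K(p,r)$, whose double branched cover is the lens space $L(p,r)$. We prove that every factor of the limit of its recurrence is a factor of the augmentation polynomial. We prove the converse under the condition
\begin{equation}\label{eq:C}
\gcd(p,r-1)=1\quad\text{or}\quad\gcd(p,r+1)=1,
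\end{equation}
which holds for about $97\%$ of the pairs $(p,r)$. For twist knots, and when $p$ is a prime power, the two polynomials are equal and the recurrence has order exactly $(p+1)/2$.

As in L\^e's work on the AJ conjecture \cite{Le}, we construct a module of rank $(p+1)/2$ which produces a recurrence. The difficulty is to show that the minimal recurrence loses no factor. L\^e assumes irreducibility for this purpose. Instead, we shift the rank $N$ of $\mathfrak{sl}_N$ together with the color. At the dihedral representations, the eigenvalues of this shift are Reidemeister torsions of $L(p,r)$, and they separate the branches of the augmentation variety. A calculation to first order in $q-1$, similar to the Fuchs relation, then shows that a lost branch cannot meet a surviving one. On the other hand, the branches are eigenvalues of a Jacobi matrix, and this forces them to meet.

The plan is as follows. In Section 2, we fix notation and state the conjecture. In Section 3, we describe augmentations by plats. In Section 4, we study the resulting polynomial for a two-bridge knot. In Section 5, we construct the shift operators. In Section 6, we prove the theorem and apply it to twist knots.

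We do not settle the conjecture for all two-bridge knots. The converse remains open here when \eqref{eq:C} fails, which happens first for $K(15,4)$. Also, we determine the multiplicities only for the two families above.

\section{Preliminaries}

\subsection{The augmentation polynomial}
Let $\K$ be an algebraic closure of $\C(\mu,U)$, and put $\bar\mu=U/\mu$. A \emph{system} in a vector space $V$ is a sequence of pairs $(v_j,\phi_j)\in V\times V^*$ such that $g_j=1-v_j\otimes\phi_j$ is invertible. We put $\mu_j=\det g_j=1-\phi_j(v_j)$. The braid generator $\sigma_k$ replaces the $k$-th and $(k+1)$-th pairs by
\begin{equation}\label{eq:braid}
(g_kv_{k+1},\ \phi_{k+1}g_k^{-1}),\qquad (v_k,\phi_k).
\end{equation}
This preserves the product $g_1g_2\cdots$. We read braids downward, and a tilde refers to the system at the bottom.

Suppose that $v_1,\dots,v_n$ is a basis of $V$. Write the matrix $\bA=(\phi_i(v_j))$ as $S_+-S_-$, where $S_+$ is upper unitriangular and $S_-$ is lower triangular. Expanding the product gives Coxeter's identity
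\begin{equation}\label{eq:cox}
g_1\cdots g_n=S_+^{-1}S_-.
\end{equation}
Let a knot $K$ be the closure of an $n$-braid of writhe $w$, and let all $\mu_j=\mu$. Define matrices by
\begin{gather*}
\tp_i=\textstyle\sum_j\Phi^L_{ij}\phi_j,\qquad \tilde v_i=\sum_jv_j\Phi^R_{ji},\qquad \hat\bA=US_+-S_-,\\
\Lambda=\operatorname{diag}(\lambda\mu^wU^{-(w-n+1)/2},1,\dots,1).
\end{gather*}
An \emph{augmentation} over $\K$ is a solution $(\bA,\lambda)$, with $\lambda\ne0$, of
\begin{equation}\label{eq:Ng}
\hat\bA=\Lambda\Phi^L\bA,\qquad \bA=\Lambda\tilde\bA\Lambda^{-1},\qquad \bA=\hat\bA\Phi^R\Lambda^{-1}.
\end{equation}
This is the definition of \cite[Sections 3, 5]{Ng}, where $\bA_{ij}$ is written $a_{ij}$ for $i<j$ and $-\mu a_{ij}$ for $i>j$. We discard factors not involving $\lambda$. Thus $\Aug_K$ is the monic squarefree polynomial in $\lambda$ whose roots are the values of $\lambda$ at augmentations. Its zero set is invariant under $(\lambda,\mu)\mapsto(U/\lambda,U/\mu)$ \cite[Section 5]{Ng}. For the unknot, the only root is $\lambda_0=(U-\mu)/(1-\mu)$.

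\subsection{The recurrence}
We use the relation $L_+-L_-=(q-q^{-1})L_0$ for framed links, with the factor $a$ for a positive curl. Let $H_n$ be the closure of the $n$-th $q$-symmetrizer. For a knot $K$ with framing $0$, put $\mathscr H_n(K)=\langle K(H_n)\rangle/\langle H_n\rangle$, as in \cite{Kawagoe}.

Let $(\sL f)_n=f_{n+1}$ and $(\sM f)_n=q^nf_n$. Let $\hat A_K\in\C(\sM,a,q)[\sL]$ be the monic operator of least order which annihilates $\mathscr H_n(K)$ after multiplication by a nonzero polynomial in $\sM,a,q$. We clear its denominators and substitute
\[
q=1,\qquad \sM^2=\mu,\qquad a^{-2}=U,\qquad \sL=\lambda/\lambda_0 .
\]
Let $A_K$ be the result, made monic in $\lambda$. The factor $\lambda_0$ accounts for the division by $\langle H_n\rangle$; without that division the substitution is $\sL=a\lambda$.

\begin{conjecture}[{\cite{AV}, \cite[Conjecture 5.16]{Ng}}]
$A_K=\Aug_K$.
\end{conjecture}

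\subsection{Two-bridge knots}\label{sec:bridge}
By the even continued fraction expansion, $K(p,r)$ has a diagram consisting of caps $(1,2),(3,4)$, a word $\beta$ in $\sigma_1^{\pm2},\sigma_2^{\pm2}$, and cups $(1,4),(2,3)$. Strands $1$ and $3$ descend. If $2B$ is the exponent sum of $\beta$, then the writhe is $-2B$.

Let $\Sigma$ be a level sphere with its four punctures. We choose meridians $m_j$ with $m_1m_2m_3m_4=1$ on which braids act as they do on the $g_j$. Let $X$ and $Y$ be the curves $m_1m_2$ and $m_2m_3$. Let $\alpha_{ij}$ be the standard arc from puncture $i$ to puncture $j$, on the side of the base point. Let $\gamma_{ij}$ be the arc $\alpha_{ij}$ of the bottom sphere, moved to the top through $\beta$.

In minimal position, $\gamma_{23}$ meets $X$ in $p$ points. The slopes of $\gamma_{13}$ and $\gamma_{24}$ are Farey neighbors of that of $\gamma_{23}$. Hence they meet $X$ in odd numbers $p_1,p_2$ of points, with $p_i\equiv\pm r^{\pm1}\pmod p$. Condition \eqref{eq:C} is unchanged when $r$ is replaced by $p_i$.

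\section{Augmentations of plats}

In this section, we express the roots of $\Aug_K$ by local systems on a bridge sphere. For $U=1$, the relation between augmentations and representations by pseudo-reflections is due to Ng and Cornwell \cite{Ng,Cornwell}. A \emph{plat} means an oriented knot diagram formed by a braid on $2b$ strands and crossingless families of caps and cups.

\begin{definition}
A \emph{solution} of a plat is a system of $2b$ pairs in $\K^b$ such that
\begin{enumerate}
\item $\mu_j=\mu$ on descending strands and $\mu_j=\bar\mu$ on ascending strands;
\item $g_1\cdots g_{2b}=U$;
\item $v_i=sv_j$ for each cap with ends $i<j$;
\item $\tp_j=-t\tilde\mu_j\tp_i$ for each cup with ends $i<j$.
\end{enumerate}
Here $s$ and $t$ are constants depending on the arc. Let $h$ be their product, each with exponent $1$ or $-1$ according as the arc runs to the right or to the left. The \emph{value} of the solution is
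\[
h\,(\mu U^{-1/2})^{-w}\,U^{(1+\rho)/2},
\]
where $w$ is the writhe and $\rho$ is the counterclockwise rotation number.
\end{definition}

Rescaling a pair to $(cv_j,c^{-1}\phi_j)$ does not change the value.

\begin{lemma}\label{lem:cap}
Assume \textup{(1)--(3)}. The vectors $v_j$, one from each cap, form a basis. If a cap has ends $i,i+1$, then $g_ig_{i+1}$ fixes all the other $v_j$. The dual statements hold for cups.
\end{lemma}

\begin{proof}
The span of the $v_j$ contains the image of $g_1\cdots g_{2b}-1=U-1$, which gives the first claim. Let $V'$ be spanned by the vectors of the other caps. It is stable under $g_j$ for $j\ne i,i+1$, hence under $g_ig_{i+1}$ by (2). So $g_ig_{i+1}-1$ maps $V'$ into $V'\cap\K v_i=0$.
\end{proof}

\begin{proposition}\label{prop:plat}
The values of the solutions of any plat of $K$ are exactly the roots of $\Aug_K$.
\end{proposition}

\begin{proof}
First, take a closed $n$-braid, with the descending strands on the left and nested arcs joining $j$ to $j^*=2n+1-j$. Rescale so that $v_{j^*}=v_j$. Condition (2) says
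\[
g_{n^*}\cdots g_{1^*}=(\mu^{-1}S_-)^{-1}(\bar\mu S_+).
\]
By \eqref{eq:cox} in the reverse order, this is equivalent to $(\phi_{i^*}(v_j))=-\mu^{-1}\hat\bA$. Hence (4) is the first equation of \eqref{eq:Ng}, with $\Lambda=U\operatorname{diag}(t_j)$. Since the closure is connected, we can rescale so that $\Lambda$ has the form required there. The value is then $\lambda$.

We check that the first equation implies the other two. Put $k=S_-S_+^{-1}$, so that $\bA=(1-k)S_+$ and $\hat\bA=(U-k)S_+$. The first equation says that they have the same kernel, so both are invertible. Thus $\Lambda\Phi^L=(U-k)(1-k)^{-1}$ commutes with $k$. By \eqref{eq:cox} and $\tilde\bA=\Phi^L\bA\Phi^R$, we have $\tilde S_\pm=\Phi^LS_\pm\Phi^R$. Therefore $\tilde S_-\tilde S_+^{-1}=\Lambda^{-1}k\Lambda$. Uniqueness of triangular factorization gives $\tilde S_\pm=\Lambda^{-1}S_\pm\Lambda$. This is the second equation, and the third follows.

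Next, we show that three moves preserve the set of values.

\emph{Sliding a strand across an innermost cap.} By \eqref{eq:braid}, either the two vectors of the cap are multiplied by the same matrix, or the vector of the strand is multiplied by $(g_ig_{i+1})^{\pm1}$. In the second case it is unchanged, by Lemma \ref{lem:cap}. So $h,w,\rho$ are unchanged. The case of a cup is dual.

\emph{Removing a half twist.} Let a cap $(i,i+1)$ with constant $s$ be followed by $\sigma_i$. Below the crossing the vectors are proportional, with constant $\mu_i/s$. Dually, the constants $t_0$ and $t$ of a cup above and below $\sigma_i$ satisfy $t_0t\mu_{i+1}=1$, where $\mu_{i+1}$ is taken above the crossing. In all cases, removing the crossing changes $(h,w,\rho)$ into $(\mu h/U,w+1,\rho+1)$ or $(\mu h,w+1,\rho-1)$. The value is unchanged.

\emph{Stabilization.} Let $m=2b$, and let $(m-1,m)$ be a cup. Add two strands and a cap $(m+1,m+2)$, and replace that cup by $(m,m+1)$ and $(m-1,m+2)$. This preserves $w$ and $\rho$.

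Take a new solution with $v_{m+1}=v_{m+2}$, and let $t_1,t_2$ be the constants of these two cups. Let $V$ be the span of $v_1,\dots,v_m$. By Lemma \ref{lem:cap},
\[
g_{m+1}g_{m+2}=1-v_{m+1}\otimes(\phi_{m+1}+\mu_{m+1}\phi_{m+2})
\]
is the identity on $V$. So restriction to $V$ gives an old solution, whose last cup has constant $t_2/t_1$. It has the same $h$.

Conversely, take an old solution in $V$ whose last cup has constant $t$. On $V\oplus\K f$, extend the covectors by $\tp_j(f)=0$ for $j<m$ and $\tp_m(f)=\tilde\mu_m(1-U^{-1})$. Put
\[
v_{m+1}=v_{m+2}=\tilde v_m+f,\qquad \phi_{m+1}=-U\tilde\mu_m^{-1}\tp_m,\qquad \phi_{m+2}=-t\tilde\mu_m\tp_{m-1}.
\]
Conditions (1), (3) and (4) hold. Also $g_{m+1}g_{m+2}$ is the identity on $V$, and $\tilde g_mg_{m+1}g_{m+2}f=Uf$. This gives (2).

Birman's theorem \cite{Birman} states that standard plats of the same unoriented knot are related by the stabilization $\beta\leftrightarrow\beta\sigma_{2b}$ and by multiplication on either side by $\sigma_1$, $\sigma_2\sigma_1^2\sigma_2$, $\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}$ and their inverses. These are compositions of our moves, and sliding makes every plat standard. Finally, reversing the orientation acts on values by $(\lambda,\mu)\mapsto(U/\lambda,U/\mu)$, which preserves the zero set of $\Aug_K$.
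\end{proof}

\section{A polynomial for two-bridge knots}

In this section, we apply Proposition \ref{prop:plat} to the plat of Section \ref{sec:bridge}. By Lemma \ref{lem:cap}, we may assume that $v_1=v_2=e_1$, $v_3=v_4=e_2$ and $g_1g_2=\operatorname{diag}(U,1)$. The system is then determined by $\phi_2(v_3)$ and $\phi_3(v_2)$. By rescaling, the determinants $\tp_i\wedge\tp_j$ below depend only on the product $x$ of these two numbers. So we write $x=y^2$ and take
\begin{equation}\label{eq:top}
\begin{aligned}
\phi_1&=(1-\mu,\,-\mu y),&\phi_2&=(1-\bar\mu,\,y),\\
\phi_3&=(y,\,1-\mu),&\phi_4&=(-y/\mu,\,1-\bar\mu).
\end{aligned}
\end{equation}
Define polynomials in $\Z[\mu^{\pm1},\bar\mu^{\pm1}][x]$ by
\[
R=\tp_2\wedge\tp_3,\qquad P_1=\tp_1\wedge\tp_3,\qquad P_2=\tp_2\wedge\tp_4.
\]
A \emph{monomial} means $\pm\mu^i\bar\mu^j$.

\begin{lemma}\label{lem:jacobi}
Let $ij=23,13,24$ and $s=p,p_1,p_2$, respectively. Up to a monomial, $\tp_i\wedge\tp_j=\det(y-J)$, where $J$ has rows $0,\dots,s$ and its only nonzero entries are $J_{k-1,k}=1$ and $J_{k,k-1}=w_k$. The $w_k$ are monomials, except that $w_1$ has an extra factor $1-\mu_i$ and $w_s$ has an extra factor $1-\mu_j$. They are positive when $\mu,\bar\mu<0$. At $\mu=\bar\mu=-1$ and $y=2\cos\theta$, the determinant is $-4\sin\theta\sin s\theta$.
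\end{lemma}

\begin{proof}
The curve $X$ cuts $\gamma_{ij}$ into $s+1$ pieces. Each inner piece is a simple arc separating the two punctures on one side of $X$. Hence, up to a monomial,
\[
\tp_i\wedge\tp_j=\phi_iG_0\,g_3^{\pm1}G_1\,g_2^{\pm1}\cdots g_2^{\pm1}G_{s-1}\wedge\phi_j,
\]
where the $G_k$ are powers of $\operatorname{diag}(U,1)$. The matrices $g_3^{\pm1}$ and $g_2^{\pm1}$ are lower and upper triangular. Their diagonal entries are monomials, and their remaining entry is $y$ times a monomial. So multiplying them in turn gives the recursion $c_{k+1}=yc_k-w_kc_{k-1}$ for the principal minors of $y-J$.

At $\mu=\bar\mu=-1$, we have $G_k=1$ and $g_2^2=g_3^2=1$. The weights are $2,1,\dots,1,2$, or $4$ if $s=1$. Thus $c_k=2\cos k\theta$ for $1\le k\le s$, and the last two claims follow.
\end{proof}

From now on, we divide $R$ by a monomial so that it is monic in $x$. Its degree is $d=(p+1)/2$, and $R(0)$ is a monomial times $(1-\mu)(1-\bar\mu)$.

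\begin{lemma}\label{lem:roots}
Specialize $\mu,\bar\mu$ to nonzero elements of any field with $U\ne1$, and let $x\ne0$ be a root of $R$. Then the $g_j$ have no common eigenvector, $\tp_1\parallel\tp_4$, and $\tp_1\wedge\tp_2$, $P_1$, $P_2$ are nonzero. Moreover, the roots of $\Aug_K$ are the values of
\begin{equation}\label{eq:lambda}
\lambda=-\mu^2(\mu/\bar\mu)^B\,P_2/P_1
\end{equation}
at the roots of $R$ in $\K$.
\end{lemma}

\begin{proof}
The only eigenlines of $g_1g_2$ are the axes, and neither is invariant when $y\neq0$. Both $\tilde g_2$ and $\tilde g_3$ fix $\ell=\ker\tp_2$ pointwise. So $\tilde g_4\tilde g_1$ acts on $\ell$ by $U$, and its other eigenvalue is $1$. Hence
\[
0=\det(1-\tilde g_4\tilde g_1)=\pm(\tilde v_1\wedge\tilde v_4)(\tp_1\wedge\tp_4).
\]
If $\tilde v_1\parallel\tilde v_4$, they span $\ell$, and $\ell$ is invariant. Therefore $\tp_1\parallel\tp_4$. The four covectors are not all parallel, since $U\ne1$. This gives the nonvanishing.

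Thus the solutions of the plat correspond to the roots of $R$. Here $w=-2B$, $\rho=1$ and $h=-(\mu/\bar\mu)P_2/P_1$, which gives \eqref{eq:lambda}.
\end{proof}

\begin{lemma}\label{lem:separate}
The discriminant of $R$ is nonzero at $\mu=\bar\mu=1$. If \eqref{eq:C} holds, then each of $P_1$ and $P_2$ takes $d$ distinct values at the roots of $R$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/p}$ and $C(k)=\zeta^k+\zeta^{-k}$. At $\mu=\bar\mu=-1$, the roots of $R$ are $x_k=2+C(2k)$ for $0\le k<d$. They are distinct modulo every prime above $2$. So the discriminant is odd there, and hence also at $\mu=\bar\mu=1$.

At $\mu=\bar\mu=-1$, up to a sign independent of $k$,
\begin{equation}\label{eq:torsion}
P_i(x_k)=(\zeta^k-\zeta^{-k})(\zeta^{p_ik}-\zeta^{-p_ik})=C((p_i+1)k)-C((p_i-1)k).
\end{equation}
This vanishes only for $k=0$. Suppose that it takes the same nonzero value at $k$ and $l$. Apply the Galois automorphism $\zeta\mapsto\zeta^2$, use $C(2m)=C(m)^2-2$, and divide by the common value. We find that $C((p_i+1)k)+C((p_i-1)k)$ also takes the same value at $k$ and $l$. Hence $C((p_i\pm1)k)=C((p_i\pm1)l)$ for both signs, and \eqref{eq:C} gives $k=l$.
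\end{proof}

Put $\mu=u^2$ and $\bar\mu=\bar u^2$. An irreducible element of $\C[u^{\pm1},\bar u^{\pm1}]$ is called \emph{good} if it does not divide $(1-\mu)(1-\bar\mu)(1-U)$.

\begin{lemma}\label{lem:connected}
Let $R=R_1R_2$, where $R_1,R_2\in\C[u^{\pm1},\bar u^{\pm1}][x]$ are monic of positive degree. Then $\Res(R_1,R_2)$ has a good factor.
\end{lemma}

\begin{proof}
Every factor of the resultant divides the discriminant, so it is good by Lemma \ref{lem:separate}. Suppose that the resultant is a unit. Then there is $\varepsilon\in\C[u^{\pm1},\bar u^{\pm1}][x]$ with $\varepsilon\equiv1\bmod R_1$ and $\varepsilon\equiv0\bmod R_2$. Let $J$ be the matrix of $R$ in Lemma \ref{lem:jacobi}. The matrix $\Pi=\varepsilon(J^2)$ is an idempotent different from $0$ and $1$.

For imaginary $u$ and $\bar u$, conjugation by $\operatorname{diag}(\sqrt{w_1\cdots w_k})$ makes $J$ real symmetric, and so makes $\Pi$ an orthogonal projection. Hence $w_1\cdots w_k\Pi_{0k}^2$ lies in $[0,1]$ for all such $u,\bar u$. Being a bounded Laurent polynomial, it is constant. For $k\ge1$ it is divisible by $1-\bar\mu$, so $\Pi_{0k}=0$. Thus the row $(1,0,\dots,0)$ is an eigenvector of $\Pi$. Since this row is cyclic for $J$, the matrix $\Pi$ is scalar, a contradiction.
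\end{proof}

\begin{lemma}\label{lem:irr}
If $p$ is a prime power or $K$ is a twist knot, then $\Aug_K$ is irreducible over $\mathbb Q(\mu,U)$ and has degree $d$.
\end{lemma}

\begin{proof}
Let $R_1$ be a monic factor of $R$ over $\Z[\mu^{\pm1},\bar\mu^{\pm1}]$ which does not have the root $x_0$ at $\mu=\bar\mu=-1$. By Lemma \ref{lem:roots}, applied in all characteristics, $\Res(R_1,P_1)$ is a monomial times powers of $1-\mu$, $1-\bar\mu$ and $1-U$. At $\mu=\bar\mu=-1$ it is nonzero, so it is a power of $2$ up to sign. If the order of $\zeta^k\neq1$ is a power of a prime, then \eqref{eq:torsion} is not prime to that odd prime. So no such $x_k$ is a root of $R_1$. Hence $R$ is irreducible when $p$ is a prime power.

At $\mu=\bar\mu=1$, the roots of $R$ include $0$ and the $d-1$ distinct nonzero parameters of the parabolic representations of the knot group \cite{Riley}. For a twist knot, the latter are conjugate over $\mathbb Q$ \cite{HoS}. So $R$ is irreducible or has a linear factor. The irreducible factor with the root $x_0$ is not linear, by the first paragraph. Any other rational $x_k$ has $\zeta^k$ of order $3$, so it belongs to the same factor. Thus $R$ is irreducible.

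It remains to show that the $d$ values \eqref{eq:lambda} are distinct. Let $\mu\to1$ with $\bar\mu$ general. Exactly one root of $R$ tends to $0$. There $P_1\to0$ and $P_2\not\to0$, by Lemma \ref{lem:jacobi}. At the other roots $P_1\not\to0$, by Lemma \ref{lem:roots}. So one value is taken only once. By irreducibility, every value is taken only once.
\end{proof}

\section{Shift operators}

In this section, we quantize $R$, $P_1$ and $P_2$. We use the Kauffman bracket with $A^2=q$ and its recoupling theory \cite{KL}.

\subsection{A formula by the Kauffman bracket}
For $\nu=(n_1,\dots,n_4)$, let $\cF_\nu$ be the skein module over $\C(A)$ of a ball bounded by $\Sigma$, where $n_j$ strands end at puncture $j$ through a Jones--Wenzl idempotent. Links in a collar of $\Sigma$ act on it. A circle around puncture $j$ acts by $-(u_j+u_j^{-1})$, where $u_j=q^{n_j+1}$.

The curve $X$ has simple eigenvalues $-(q^{c+1}+q^{-c-1})$. We call $c$ the \emph{$X$-color}, and similarly for $Y$. A tangle meeting $X$ in $k$ points changes the $X$-color by at most $k$.

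We assume that $n_1+n_2=n_3+n_4=N$. Then $\dim\cF_\nu=1+\min n_j$. Let $\xi$ be a vector of the largest $X$-color $N$. By the recoupling formulas, $Y^k\xi$ has a nonzero component of color $N-2k$ for $k\le\min n_j$. So these vectors form a basis. In particular, identities between polynomials $f(Y)$ may be checked on $\xi$ for large $n_j$.

For $\nu=(n,\bar n,n,\bar n)$, let $\eta$ be the linear form which kills all $Y$-colors less than $N$ and satisfies $\eta\xi=1$. Let $\sigma_1^2$ and $\sigma_2^2$ act as the Dehn twists along $X$ and $Y$, divided by their eigenvalue $\vartheta_N=(-1)^NA^{N(N+2)}$. On the color $N-2k$, they act by $q^{-2k(N-k+1)}$.

\begin{lemma}\label{lem:howe}
At $a=q^{-N}$, where $N=n+\bar n$, we have $\mathscr H_n(K)=\eta\beta\xi$.
\end{lemma}

\begin{proof}
By the transposition symmetry, the left side is the normalized $U_{q^{-1}}(\mathfrak{sl}_N)$ invariant with color $\Lambda^n$; see \cite{GLL}. The dual of $\Lambda^n$ is $\Lambda^{\bar n}$.

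By skew Howe duality \cite{CKM}, the invariants of $\Lambda^n\otimes\Lambda^{\bar n}\otimes\Lambda^n\otimes\Lambda^{\bar n}$ form the $\nu$-weight space of the quantum $\mathfrak{gl}_4$-module of highest weight $(N,N,0,0)$. By symmetric Howe duality \cite{RT}, so does $\cF_\nu$. For two adjacent strands, consider the component of type $(N-k,k)$ for the corresponding quantum $\mathfrak{gl}_2$. It is the summand $(2^k,1^{N-2k})$ in the first model and the color $N-2k$ in the second. In both models, the twist acts on it by $q^{-2k(N-k+1)}$.

The caps and cups are the case $k=0$, so they are multiples of $\xi$ and $\eta$. The full twists preserve the framing $0$. Dividing by the value for $\beta=1$ gives the formula.
\end{proof}

\subsection{Operators on polynomials}
Let $\cO$ be the ring $\C[A^{\pm1},u_1^{\pm1},\dots,u_4^{\pm1}]/(u_1u_2-u_3u_4)$ with all $q^ku_j^2-1$ and $q^k(u_1u_2)^2-1$ inverted. The \emph{symbol} of an element of $\cO[Y]$ is its value at $A=-1$ and $(u_1,\dots,u_4)=(u,\bar u,u,\bar u)$. We use $\hbar=q-1$ as a parameter at $A=-1$.

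The system \eqref{eq:top} gives an $SL_2$-representation $m_j=g_j/u_j$. We identify polynomials in $x$ and in $Y$ by
\[
Y=-\tr(m_2m_3)=-(x+\mu+\bar\mu)/(u\bar u).
\]

\begin{lemma}\label{lem:links}
For a link $W$ in the collar, there is $f_W\in\cO[Y]$ with $W\xi=f_W(Y)\xi$. Its symbol is the product of $-\tr$ over the components of $W$, in the above representation.
\end{lemma}

\begin{proof}
Let $Y_m$, $m\in\Z$, be the simple curves meeting $X$ twice, with $Y_0=Y$. We use the following facts from \cite{BP}. The skein algebra is generated by $X,Y,Y_1$ and the circles around the punctures. We have $Y_1Y\in\cO YY_1+\cO X+\cO$, and
\[
XY_m=qY_{m+1}+q^{-1}Y_{m-1}+z_m,\qquad Y_mX=q^{-1}Y_{m+1}+qY_{m-1}+z_m,
\]
with $z_m\in\cO$.

Write $Y_m\xi=y_m\xi+\xi_m$, where $\xi_m$ has color $N-2$. Comparing components in the displayed relations gives $\xi_{m+1}=-q^{-N}\xi_m$ and $y_{m+1}=y_{m-1}$. It also gives linear equations for $y_0,y_1$ with determinant $(q^N-q^{-N})(q^{N+2}-q^{-N-2})$, so $y_m\in\cO$. Hence $Y_1\xi\in\cO Y\xi+\cO\xi$. Moving $X$ and $Y_1$ to the right, we see that $\cO[Y]\xi$ is stable under all links.

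At $A=-1$, the skein algebra is the ring of $SL_2$-characters, with a knot sent to $-\tr$ \cite{Bullock,PS}. The symbol of $f_W$ is multiplicative, so it defines a character. This character is irreducible, since $Y$ is transcendental over $\K$. Put $g_j=u_jm_j=1-v_j\otimes\phi_j$. Then $g_1g_2g_3g_4=U$ and $\tr(g_1g_2)=1+U$. As in Lemma \ref{lem:roots}, either $v_1\parallel v_2$ and $v_3\parallel v_4$, or $\phi_1\parallel\phi_2$ and $\phi_3\parallel\phi_4$.

The twist $\sigma_1^2$ conjugates $g_2$ by $g_1g_2$. So it multiplies $\phi_2(v_3)\phi_3(v_2)$ by $U$ in the first case and by $U^{-1}$ in the second. Since $\sigma_1^{-2}Y\sigma_1^2\xi=y_0\xi+q^{2N}\xi_0$ and the symbol of $q^{2N}$ is $U$, the first case holds.
\end{proof}

Fix an attaching point at each puncture. Let $\gamma$ be a tangle in the collar, consisting of an arc from puncture $i$ to puncture $j$ and possibly closed components. Adding it gives a map $\Delta_\gamma$, which raises $n_i$ and $n_j$ by one. Using it to cap off two strands gives a map $\nabla_\gamma$, which lowers them by one. Put $\nabla_{ij}=\nabla_{\alpha_{ij}}$. Considering colors, we see that $\nabla_{12}\xi=0$, and that $\nabla_{ij}\xi$ is a multiple of the vector $\xi$ of the lower weight for $ij=23,13,24$.

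\begin{lemma}\label{lem:arcs}
Let $ij=23,13$ or $24$. There is an $\cO$-linear operator $D_\gamma$ on $\cO[Y]$ such that
\[
\Delta_\gamma f(Y)\nabla_{ij}\xi=(D_\gamma f)(Y)\xi\qquad(f\in\C[Y]).
\]
Modulo $\hbar^2$, it has the form $F+\hbar(c\,\partial_Y+e)$ with polynomials $F,c,e$. The same holds for the action of a link. If $\gamma$ is an arc, the symbol $F$ is $\kappa_{ij}\,\phi_i\wedge\phi_j$, where $\phi_i$ is transported along $\gamma$ by the $m_k$. Here $\kappa_{ij}$ is independent of $\gamma$ and is a unit of $\C[u^{\pm1},\bar u^{\pm1}]$ divided by $(1-\mu_i)(1-\mu_j)$.
\end{lemma}

\begin{proof}
At puncture $i$, one strand leaves the bundle of color $n_i$ and one returns. View this as an endomorphism of the bundle together with one parallel strand. It equals $(q\Omega-u_i)/(q^{n_i}-q^{-n_i})$, where $\Omega$ winds the strand once around the bundle. Indeed, $\Omega$ acts by $q^{n_i}$ and $q^{-n_i-2}$ on the colors $n_i+1$ and $n_i-1$, so the eigenvalues agree. Doing the same at $j$, we write $\Delta_\gamma f(Y)\nabla_{ij}$ as an $\cO$-linear combination of links. Lemma \ref{lem:links} now gives $D_\gamma$.

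In the symbol, each of these two insertions is, up to sign, a projection onto an eigenline of the meridian. The closed curve passes the two punctures in opposite directions. So, with $\pi_k=v_k\otimes\phi_k/(1-\mu_k)$, the projections are $\pi_i$ and $1-\pi_j$, or $1-\pi_i$ and $\pi_j$. The trace is therefore $\pm(1-\mu_i)^{-1}(1-\mu_j)^{-1}$ times
\[
(\phi_i\wedge\phi_j)_\gamma\,(v_i\wedge v_j)_{\alpha_{ij}}\qquad\text{or}\qquad(v_i\wedge v_j)_\gamma\,(\phi_i\wedge\phi_j)_{\alpha_{ij}}.
\]
The local pictures are the same at all punctures, so the same alternative holds for all pairs, including $ij=12$. There $\nabla_{12}\xi=0$, while $\phi_1\wedge\phi_2\ne0$ and the representation is irreducible. Hence the first alternative holds.

Finally, changing crossings gives $Y\Delta_\gamma-\Delta_\gamma Y=\hbar\Delta^\sharp$, where $\Delta^\sharp$ is a $\C[A^{\pm1}]$-combination of tangles of the same kind. So $\Delta_\gamma Y^k\equiv Y^k\Delta_\gamma-k\hbar Y^{k-1}\Delta^\sharp$ modulo $\hbar^2$. This gives the stated form, and the same argument applies to links.
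\end{proof}

\subsection{The module}
Let $\pi$ be either $0$ or a good element. Let $\cO_\pi$ be the localization of $\C[A^{\pm1},u^{\pm1},\bar u^{\pm1}]$ at the prime $(A+1,\pi)$. It is a regular local ring, and $\cO_0$ is a discrete valuation ring. The substitutions $\tau_1:u\mapsto q^{-1}u$ and $\tau_2:\bar u\mapsto q^{-1}\bar u$ are automorphisms of $\cO_\pi$. Put
\[
\hat R=D_{\gamma_{23}},\qquad \cM_\pi=\cO_\pi[Y]\big/\hat R\,\cO_\pi[Y],\qquad \ev(f)(n,\bar n)=\eta\beta f(Y)\xi .
\]
We identify two functions of $(n,\bar n)$ if they agree outside the zeros of a nonzero polynomial in $q^n,q^{\bar n}$ over $\C(A)$.

\begin{proposition}\label{prop:module}
The module $\cM_\pi$ is free on $1,Y,\dots,Y^{d-1}$, and $\ev$ is defined on it. For $i=1,2$, there is a $\tau_i$-semilinear operator $\hat P_i$ on $\cO_\pi[Y]$, which induces a bijection of $\cM_\pi$ and satisfies
\[
\ev(\hat P_1f)(n,\bar n)=\ev(f)(n-1,\bar n),\qquad \ev(\hat P_2f)(n,\bar n)=\ev(f)(n,\bar n-1).
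\]
Its symbol $Q_i$ is a unit multiple of $P_i$, and $Q_2/Q_1=\lambda/\lambda_0$ at the roots of $R$.
\end{proposition}

\begin{proof}
The $X$-colors of $\Delta_{\gamma_{23}}Y^k\nabla_{23}\xi$ are at least $N-1-2k-p=N-2(k+d)$. So $\hat RY^k$ has degree at most $k+d$. Its symbol is a unit multiple of $RY^k$, so its coefficient of $Y^{k+d}$ is a unit. This proves freeness. The image of $\Delta_{\alpha_{23}}$ has $Y$-colors less than $N$, so $\ev\circ\hat R=0$.

The arcs $\gamma_{13}$ and $\gamma_{23}$ are disjoint except for a common end, where the idempotent absorbs a crossing. So $\Delta_{\gamma_{13}}$ and $\Delta_{\gamma_{23}}$ commute up to a power of $A$. The same holds for $\nabla_{13}$ and $\nabla_{23}$. Hence $D_{\gamma_{13}}\tau_1$ preserves the image of $\hat R$.

By colors again, $\eta\Delta_{\alpha_{13}}$ is a multiple of the form $\eta$ of the lower weight. Therefore
\[
\ev(D_{\gamma_{13}}\tau_1f)(n,\bar n)=k_1\,(\vartheta_{N-1}/\vartheta_N)^B\ev(f)(n-1,\bar n),
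\]
where $k_1=\eta\Delta_{\alpha_{13}}\nabla_{13}\xi$ and $\vartheta_N/\vartheta_{N-1}=-A^{-3}u\bar u$. For $\beta=1$ the module has rank one, and $k_1$ is the class of $D_{\alpha_{13}}1$ in it. So $k_1$ is a unit of $\cO_\pi$, by Lemma \ref{lem:roots}. We define $\hat P_1$ by dividing $D_{\gamma_{13}}\tau_1$ by these units, and $\hat P_2$ in the same way from $\gamma_{24}$. By Lemma \ref{lem:roots}, they are bijective on $\cM_\pi$.

In \eqref{eq:braid}, $\sigma_k^2$ sends $\phi_j$ to $\mu_j(u\bar u)^{-1}\phi_j(m_km_{k+1})^{-1}$ for $j=k,k+1$. The transport in Lemma \ref{lem:arcs} omits the scalar $\mu_j(u\bar u)^{-1}$. So $Q_2/Q_1$ is $(\mu/\bar\mu)^BP_2/P_1$ times a factor independent of $\beta$. For $\beta=1$, both $Q_i$ equal $1$ at the root. Now \eqref{eq:lambda} gives the last claim.
\end{proof}

\section{Recurrences of the colored HOMFLY-PT polynomial}

We now show that $\ev$ is injective under \eqref{eq:C}. In this section, we rescale $R$ by a unit so that it is the symbol of $\hat R$. A prime denotes $\partial_Y$, and a dot denotes $-u\partial_u$. Write $Q=Q_1$. By Lemma \ref{lem:arcs}, modulo $\hbar^2$,
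\[
\hat Rf=Rf+\hbar(cf'+ef),\qquad \hat P_1f=Qf+\hbar(Q\dot f+c_1f'+e_1f).
\]
Since $\hat P_1\hat R1$ lies in the image of $\hat R$, there is a polynomial $G$ with
\begin{equation}\label{eq:HJ}
Q\dot R+c_1R'-cQ'=GR .
\end{equation}
All coefficients here are regular along every good $\pi$.

\begin{lemma}\label{lem:c}
If $\mu,\bar\mu,U\ne1$, then $c$ does not vanish at a multiple root of $R$.
\end{lemma}

\begin{proof}
Let $W$ be the curve $X$ of the bottom sphere, moved to the top. It crosses $\gamma=\gamma_{23}$ once. So
\[
W\Delta_\gamma-\Delta_\gamma W=\pm(A-A^{-1})(\Delta_{\gamma^+}-\Delta_{\gamma^-}),
\]
where $\gamma^\pm$ are the two Dehn twists of $\gamma$ along $W$. Apply this to $\nabla_{23}\xi$, divide by $\hbar$, and take symbols. By Lemma \ref{lem:arcs}, the left side lies in the ideal $(R,R',c)$.

Put $T=\tilde m_1\tilde m_2$. The right side is a nonzero multiple of $\tp_2(T-T^{-1})\wedge\tp_3$. At a root of $R$, we have $\tp_3\parallel\tp_2$, and $T+T^{-1}$ is scalar. So this is a nonzero multiple of $\tp_2(\tilde v_1)\,\tp_1\wedge\tp_2$. By Lemma \ref{lem:roots}, $\tp_1\wedge\tp_2\ne0$. Also $\tp_2(\tilde v_1)\neq0$, since otherwise $\ker\tp_2$ would be invariant.
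\end{proof}

\begin{lemma}\label{lem:first}
For each root $z\in\K$ of $R(Y)$, there is a linear form $\psi_z:\cM_0\to\K[\hbar]/(\hbar^2)$ which reduces to evaluation at $z$ and satisfies $\psi_z\hat P_1=E_z\,\tau_1\psi_z$. Here
\begin{equation}\label{eq:E}
E_z=Q(z)+\hbar\Bigl(-\frac{Q}{2}\,\frac{\dot R'+\dot zR''}{R'}+\Bigl(\frac{c'}2-e\Bigr)\frac{Q'}{R'}+\frac{Q'\dot z-c_1'+G}{2}+e_1\Bigr),
\end{equation}
where all polynomials are evaluated at $z$.
\end{lemma}

\begin{proof}
Put $\psi_z(f)=f(z)+\hbar(k_1f'(z)+k_2f''(z))$, where
\[
k_1=\frac{cR''}{2R'^2}-\frac e{R'},\qquad k_2=-\frac c{2R'} .
\]
Substitution shows that $\psi_z\hat R=0$. Let $E_z=\psi_z(\hat P_11)=Q+\hbar(e_1+k_1Q'+k_2Q'')$. Then
\[
\psi_z(\hat P_1f)-E_z\tau_1\psi_z(f)=\hbar\,(c_1-cQ'/R'-Q\dot z)f'(z).
\]
Since $\dot z=-\dot R/R'$, equation \eqref{eq:HJ} gives
\begin{equation}\label{eq:HJz}
cQ'/R'=c_1-Q\dot z ,
\end{equation}
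so the difference vanishes. Differentiating \eqref{eq:HJ} in $Y$ gives, at $z$,
\[
\frac{cQ''}{R'}=\frac{Q\dot R'+c_1R''-c'Q'}{R'}-Q'\dot z+c_1'-G .
\]
We substitute this into $k_2Q''$, and \eqref{eq:HJz} into the first term of $k_1Q'$. The result is \eqref{eq:E}.
\end{proof}

\begin{proposition}\label{prop:inj}
If \eqref{eq:C} holds, then $\ev$ is injective on $\cM_0$.
\end{proposition}

\begin{proof}
Let $\cN$ be the kernel. It is stable under $\hat P_1^{\pm1}$ and $\hat P_2^{\pm1}$, and $\cM_0/\cN$ is free. It does not contain $1$, by Lemma \ref{lem:howe}. By Lemma \ref{lem:separate}, $Q$ generates the algebra $\C(u,\bar u)[Y]/(R)$. Hence $\cN/\hbar\cN$ is an ideal $(R_1)$, where $R=R_1R_2$ and $s=\deg R_1\ge1$. The elements $1,\dots,Y^{s-1}$ form a basis of $\cM_0/\cN$.

Suppose that $\cN\ne0$. By Lemma \ref{lem:connected}, $\Res(R_1,R_2)$ has a good factor $\pi$, of multiplicity $m>0$. We assume that the curve $\pi=0$ is not of the form $\bar u=\mathrm{const}$; otherwise we use $\hat P_2$ and $\bar u$ in the same way. Let $\delta$ be the determinant of $\hat P_1$ on $\cM_0/\cN$ in the above basis, and write $\delta=\delta_0(1+\hbar\delta_1+\cdots)$.

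Take a general point $(u_0,\bar u_0)$ of the curve $\pi=0$, and put $(u,\bar u)=(u_0e^{-t},\bar u_0)$. The dot is then $d/dt$. We calculate the residue of $\delta_1$ at $t=0$ in two ways.

First, since $\cO_\pi$ is factorial, a multiple of the projection $\bigwedge^s\cM_0\to\bigwedge^s(\cM_0/\cN)$ is a linear form $\omega:\bigwedge^s\cM_\pi\to\cO_\pi$ with coprime coefficients. Since $\hat P_1$ is bijective on $\cM_\pi$, the form $\omega\circ\bigwedge^s\hat P_1$ also has coprime coefficients. So it equals $\epsilon\,\tau_1\omega$ for a unit $\epsilon$ of $\cO_\pi$. The element $h=\omega(1\wedge\dots\wedge Y^{s-1})$ of $\cO_\pi$ has a nonzero symbol $h_0$, and
\[
\delta=\epsilon\,\tau_1(h)/h .
\]
Thus $\delta_1-\dot h_0/h_0$ is regular at $t=0$. The residue is the order of $h_0$, which is nonnegative.

Second, let $z$ be a root of $R_1$. The restriction of $\psi_z/\hbar$ to $\cN$ is a linear form on $\cN/\hbar\cN$, on which $Q$ acts by $Q(z)$. By Lemma \ref{lem:separate}, this is not an eigenvalue of $Q$ on $\cN/\hbar\cN$. So $\psi_z$ kills $\cN$. Let $\Psi$ be the determinant of $(\psi_z(Y^k))$, where $R_1(z)=0$ and $0\le k<s$. By Lemma \ref{lem:first}, modulo $\hbar^2$,
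\[
\delta=\frac{\tau_1\Psi}{\Psi}\prod_{R_1(z)=0}E_z .
\]
Each $z$ is a bounded Puiseux series in $t$, so $\dot z=o(1/t)$. We also have $Q'/R'=o(1/t)$ at $z$. This is clear if $z$ tends to a simple root, and otherwise it follows from \eqref{eq:HJz} and Lemma \ref{lem:c}. Moreover, $Q(z)$ has a nonzero limit.

The symbol $\Psi_0$ is the Vandermonde determinant of the roots of $R_1$. Up to a unit, $\prod_zR'(z)=\Psi_0^2\Res(R_1,R_2)$. Hence \eqref{eq:E} gives
\[
\delta_1=\frac{d}{dt}\Bigl(\log\Psi_0-\frac12\sum_z\log R'(z)\Bigr)+o(1/t)=-\frac{m}{2t}+o(1/t).
\]
The residue is negative, a contradiction.
\end{proof}

We can now compare the two polynomials.

\begin{theorem}\label{thm:main}
Let $K=K(p,r)$ be a two-bridge knot.
\begin{enumerate}
\item The recurrence $\hat A_K$ has order at most $(p+1)/2$, and $A_K$ divides a power of $\Aug_K$.
\item If $r-1$ or $r+1$ is prime to $p$, then $\Aug_K$ divides $A_K$. Hence the two polynomials have the same irreducible factors.
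\item If $p$ is a prime power or $K$ is a twist knot, then $A_K=\Aug_K$, and $\hat A_K$ has order $(p+1)/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sL=\hat P_1^{-1}\hat P_2$, $\sM=q^{-1}u$ and $a=q^2/(u\bar u)$ act on $\cM_0$. Under $\ev$, the operator $\sL$ raises $n$ and fixes $N$. By Lemma \ref{lem:howe}, $\hat A_K$ is the monic operator of least order which kills $1$ in $\cM_0/\cN$, where $\cN=\ker\ev$. By Proposition \ref{prop:module} and Lemma \ref{lem:roots}, $\sL$ acts on $\cM_0/\hbar\cM_0$ as multiplication by $\lambda/\lambda_0$, and the values of $\lambda$ at the roots of $R$ are the roots of $\Aug_K$.

Let $\cM'\subset\cM_0/\cN$ be spanned by the $\sL^k1$ for $k\ge0$. It is free of some rank $s\le d$. By Nakayama's lemma, $1,\dots,\sL^{s-1}1$ is a basis. So $\hat A_K$ has order $s$ and coefficients in $\cO_0$, and its symbol is the characteristic polynomial of $\sL$ on $\cM'/\hbar\cM'$.

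This polynomial is the same for all $\sL$-stable lattices in $\cM'[\hbar^{-1}]$, since their reductions have the same composition factors. The saturation of $\cM'$ is such a lattice, and its reduction is a subquotient of $\cM_0/\hbar\cM_0$. This proves (1).

Under \eqref{eq:C}, Proposition \ref{prop:inj} gives $\hat A_K1=0$ in $\cM_0$. Reducing modulo $\hbar$, we see that $A_K$ vanishes at every root of $\Aug_K$. This proves (2).

Condition \eqref{eq:C} holds when $p$ is a prime power. It also holds for twist knots, where we can take $r=\pm2$. In these cases $\deg\Aug_K=d$ by Lemma \ref{lem:irr}, so (3) follows from (1) and (2).
\end{proof}

Let $K_m$ be the twist knot with $m\ne0$ full twists, as in \cite{Kawagoe}. Thus $K_1$ is the trefoil knot and $K_{-1}$ is the figure-eight knot. The determinant of $K_m$ is $|4m-1|$.

\begin{corollary}
The Aganagic--Vafa conjecture holds for every twist knot $K_m$. The minimal recurrence of $\mathscr H_n(K_m)$ has order $2m$ for $m>0$ and $2|m|+1$ for $m<0$, and its limit at $q=1$ is irreducible over $\mathbb Q(\mu,U)$.
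\end{corollary}

\begin{thebibliography}{99}

\bibitem{AENV} M. Aganagic, T. Ekholm, L. Ng and C. Vafa, \emph{Topological strings, D-model, and knot contact homology}, Adv. Theor. Math. Phys. \textbf{18} (2014), 827--956.

\bibitem{AV} M. Aganagic and C. Vafa, \emph{Large $N$ duality, mirror symmetry, and a $Q$-deformed A-polynomial for knots}, arXiv:1204.4709.

\bibitem{Birman} J. S. Birman, \emph{On the stable equivalence of plat representations of knots and links}, Canad. J. Math. \textbf{28} (1976), 264--290.

\bibitem{Bullock} D. Bullock, \emph{Rings of $SL_2(\mathbb C)$-characters and the Kauffman bracket skein module}, Comment. Math. Helv. \textbf{72} (1997), 521--542.

\bibitem{BP} D. Bullock and J. H. Przytycki, \emph{Multiplicative structure of Kauffman bracket skein module quantizations}, Proc. Amer. Math. Soc. \textbf{128} (2000), 923--931.

\bibitem{CKM} S. Cautis, J. Kamnitzer and S. Morrison, \emph{Webs and quantum skew Howe duality}, Math. Ann. \textbf{360} (2014), 351--390.

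\bibitem{Cornwell} C. R. Cornwell, \emph{KCH representations, augmentations, and A-polynomials}, J. Symplectic Geom. \textbf{15} (2017), 983--1017.

\bibitem{FZ} H. Fang and T. Zhou, \emph{Rectangular cyclotomic expansions of colored HOMFLY-PT polynomials}, arXiv:2610.00303.

\bibitem{GKS} S. Garoufalidis, P. Kucharski and P. Su{\l}kowski, \emph{Knots, BPS states, and algebraic curves}, Comm. Math. Phys. \textbf{346} (2016), 75--113.

\bibitem{GLL} S. Garoufalidis, A. D. Lauda and T. T. Q. L\^e, \emph{The colored HOMFLYPT function is $q$-holonomic}, Duke Math. J. \textbf{167} (2018), 397--447.

\bibitem{HS} A. Hock and S. Shadrin, \emph{Augmentation curve for torus knots}, arXiv:2610.21585.

\bibitem{HoS} J. Hoste and P. D. Shanahan, \emph{Trace fields of twist knots}, J. Knot Theory Ramifications \textbf{10} (2001), 625--639.

\bibitem{KL} L. H. Kauffman and S. L. Lins, \emph{Temperley--Lieb recoupling theory and invariants of $3$-manifolds}, Ann. of Math. Stud. 134, Princeton Univ. Press, 1994.

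\bibitem{Kawagoe} K. Kawagoe, \emph{The colored HOMFLY-PT polynomials of the trefoil knot, the figure-eight knot and twist knots}, arXiv:2107.08678.

\bibitem{Le} T. T. Q. L\^e, \emph{The colored Jones polynomial and the A-polynomial of knots}, Adv. Math. \textbf{207} (2006), 782--804.

\bibitem{NRZS} S. Nawata, P. Ramadevi, Zodinmawia and X. Sun, \emph{Super-A-polynomials for twist knots}, J. High Energy Phys. (2012), no. 11, 157.

\bibitem{Ng} L. Ng, \emph{A topological introduction to knot contact homology}, in Contact and symplectic topology, Bolyai Soc. Math. Stud. 26 (2014), 485--530; arXiv:1210.4803.

\bibitem{PS} J. H. Przytycki and A. S. Sikora, \emph{On skein algebras and $Sl_2(\mathbb C)$-character varieties}, Topology \textbf{39} (2000), 115--148.

\bibitem{Riley} R. Riley, \emph{Parabolic representations of knot groups, I}, Proc. London Math. Soc. (3) \textbf{24} (1972), 217--242.

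\bibitem{RT} D. E. V. Rose and D. Tubbenhauer, \emph{Symmetric webs, Jones--Wenzl recursions, and $q$-Howe duality}, Int. Math. Res. Not. (2016), no. 17, 5249--5290.

\bibitem{WZ} B. Webster and M. Zaimi, \emph{Knot contact homology as a planar limit of Chern--Simons theory}, arXiv:2602.12404.

\end{thebibliography}

\end{document}
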